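\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs,array}
\usepackage{microtype}
\usepackage{xspace}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Pclass}{\mathrm{P}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\coNP}{\mathrm{coNP}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\DeltaTwo}{\Delta_2^{\Pclass}}
\newcommand{\SharpP}{\#\Pclass}
\newcommand{\SharpOptP}{\#\!\cdot\!\mathrm{OptP}}
\newcommand{\SharpSAT}{\#\mathrm{SAT}}
\newcommand{\SomePAV}{\textnormal{\textsc{Some-Optimal-PAV-Member}}\xspace}
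\newcommand{\AllPAV}{\textnormal{\textsc{All-Optimal-PAV-Member}}\xspace}
\newcommand{\UniquePAV}{\textnormal{\textsc{Unique-PAV}}\xspace}
\newcommand{\CountPAV}{\#\mathrm{OptimalPAV}}
\newcommand{\OddMax}{\textnormal{\textsc{Odd-LexMax-SAT}}\xspace}
\DeclareMathOperator{\pav}{pav}
\DeclareMathOperator{\Opt}{Opt}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\bits}[1]{\{0,1\}^{#1}}

\title{A Short Proof of the Complexity of Membership, Uniqueness,\\
and Counting for Proportional Approval Voting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Proportional Approval Voting (PAV) may return many tied committees. Ai recently proved that it is $\DeltaTwo$-complete to decide whether a candidate sits on some of them, whether a candidate sits on all of them, and whether there is only one. Ai also proved that counting them is $\SharpOptP$-complete under metric reductions. We give a simpler proof of these theorems in their full form. We add vertex weights, written in binary, to the classical reduction from independent set to PAV. The weights are turned into polynomially many voters by expanding the integral of $(\xi-\xi^2)^{d/2}$ and reducing each numerator modulo its denominator. The proof uses no clause gadgets, no exchange arguments, and no number theory beyond division with remainder.
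\end{abstract}

\section{Introduction}
\label{sec:introduction}

In an approval-based committee election, each voter names the candidates she finds acceptable, and a rule fills $k$ seats~\cite{lackner}. Under Proportional Approval Voting (PAV), a voter with $r$ approved members on the committee contributes $H_r=1+1/2+\cdots+1/r$ points, and the committees with the most points win. The rule owes much of its standing to the fact that all its winners satisfy extended justified representation~\cite{aziz-jr}.

Since there can be several winners, one would like to know which candidates can win a seat, which are sure of one, and how large the tie is.

\begin{example}
\label{ex:path}
Two seats are to be filled from $a,b,c$, and the ballots are $\{a,b\}$, $\{b,c\}$, $\{a\}$, and $\{c\}$. The committee $\{a,c\}$ scores $4$ and the other two score $7/2$. Thus, the only winner is the maximum independent set of the path $a$--$b$--$c$. After a fifth ballot $\{b\}$ is cast, $\{a,b\}$ and $\{b,c\}$ tie at $9/2$. Now $b$ is sure of a seat, while $a$ and $c$ each sit on one of the two winning committees.
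\end{example}

Ai~\cite{ai} determined the exact complexity of these questions. The obstacle in the lower bounds is that voters are listed one by one, whereas the source problems have objectives with exponentially many values. One cannot afford $w$ voters to express a weight $w$. We show that this obstacle has an elementary solution, and that the rest of the reduction can be taken from the standard NP-hardness proof for PAV.

\subsection{Our Results}

We reprove the following classifications from~\cite{ai}, in which the committee size belongs to the input.

\begin{center}
\small
\begin{tabular}{@{}lll@{}}
\toprule
Problem & Complexity & Statement\\
\midrule
\SomePAV & $\DeltaTwo$-complete & Theorem~\ref{thm:membership}\\
\AllPAV & $\DeltaTwo$-complete & Theorem~\ref{thm:membership}\\
\UniquePAV & $\DeltaTwo$-complete & Theorem~\ref{thm:uniqueness}\\
$\CountPAV$ & $\SharpOptP$-complete & Theorem~\ref{thm:counting}\\
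\bottomrule
\end{tabular}
\end{center}

The refinements in~\cite{ai} are all retained. Uniqueness is hard on elections with at most two winners. The counting reduction produces exactly $f(x)+1$ winners, and it can be made parsimonious when the source always has a feasible witness. Our contribution is the proof, which is simpler in three respects.

First, the arithmetic is reduced to taking remainders. Ai factors $\lcm(1,\ldots,2\ell)$ into prime powers, bounds it from below through the $p$-adic valuations of a binomial coefficient, and applies the Chinese remainder theorem. We start instead from one explicit, exponentially small combination $\varepsilon$ of unit fractions. Any multiple of $\varepsilon$ is again such a combination, and reducing the numerator of each $1/q$ modulo $q$ changes its value only by an integer.

Second, a single inequality fixes the shape of the winning committees. The earlier proof has three clause gadgets, one of them with 21 voters, and two further layers of voters that enforce the auxiliary candidates and the truth assignment. For us, all these requirements say that the committee is an independent set. The auxiliary candidates are just isolated vertices.

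Third, our reduction maximizes an arbitrary circuit over \emph{all} its inputs. No formula has to be put in 3-CNF or made satisfiable, and no fallback witness is needed. Each hardness proof then consists of writing down one objective function. The only outside results these proofs use are the simulation of polynomial time by circuits and Krentel's theorem on lexicographic satisfiability, both of which also underlie the original proof.

\subsection{Related Work}

The closest work is that of Ai~\cite{ai}, and we keep several of its ideas. These are the plan of deriving all lower bounds from one general construction, the use of $q-1$ always-elected candidates to make an approval worth $1/q$, and the representation of a weight by unit fractions up to an integer. The extra bit in Section~\ref{sec:uniqueness} and the representative witness in Section~\ref{sec:counting} are also Ai's, as are the upper bounds and the two corollaries. Before that work, Yang~\cite{yang} had shown $\coNP$-hardness of membership in all winning committees. Janeczko and Faliszewski~\cite{ties} had shown $\coNP$-hardness of uniqueness and $\SharpP$-hardness of counting.

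Aziz et al.~\cite{aziz-comp} proved that PAV is NP-hard by turning the edges of a graph into ballots and padding all vertices to the same support. We use their reduction with singleton ballots as padding, as do Brill et al.~\cite{brill}. The graph whose vertices are local assignments and whose edges are conflicts goes back to Karp~\cite{karp} and Feige et al.~\cite{fglss}.

The integral that defines $\varepsilon$ comes from the method of Gelfond and Schnirelman, and later Nair~\cite{nair}, for proving Chebyshev-type bounds on primes; see Pritsker~\cite{pritsker}. Kraiczy and Elkind~\cite{kraiczy} used iterated differences of unit fractions to create PAV score gaps of order $k^{-\log k}$ with polynomially many voters, in a lower bound for local search. Our $\varepsilon$ is also an iterated difference. Its coefficients are exponentially large, and it is the reduction of the numerators that makes it usable.

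\section{Preliminaries}
\label{sec:preliminaries}

Let $[r]=\{1,\ldots,r\}$, and let $\val(y)$ be the integer whose binary expansion is the string $y$, leading bit first. Appendix~\ref{app:complexity} collects the complexity notions we need.

\begin{definition}
An \emph{election} $\mathcal E=(C,\mathcal B,k)$ consists of a set $C$ of $m$ candidates, a list $\mathcal B=(B_1,\ldots,B_n)$ of ballots $B_i\subseteq C$, and a number $k\in[m]$. The list has one entry per voter, so multiplicities cannot be given in binary. A \emph{committee} is a $k$-element subset of $C$. With $H_0=0$, the \emph{score} of a committee $W$ is
\[
  \pav(W)=\sum_{i=1}^n H_{|B_i\cap W|}.
\]
Committees of maximum score are \emph{optimal}, and $\Opt(\mathcal E)$ denotes the set of all of them.
\end{definition}

\begin{definition}
Given $\mathcal E$ and a candidate $c$, the problem \SomePAV asks whether $c$ lies in at least one optimal committee, and \AllPAV asks whether $c$ lies in each of them. Given $\mathcal E$, the problem \UniquePAV asks whether $|\Opt(\mathcal E)|=1$. The function $\CountPAV$ maps $\mathcal E$ to $|\Opt(\mathcal E)|$.
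\end{definition}

The scaled score $S(W)=k!\cdot\pav(W)$ is an integer between $0$ and $nk\cdot k!$, and it is computable in polynomial time. We write $S^*$ for its maximum over all committees.

A \emph{circuit} is a list of gates. Each gate is either an input or a Boolean function of at most two earlier gates. A circuit with output gates $o_0,\ldots,o_{\ell-1}$ computes the integer $J(y)=\sum_i2^io_i(y)$, where $o_i(y)$ is the value of $o_i$ on input $y$. We use the standard fact that, for a polynomial-time function $J(x,y)$ with nonnegative integer values, a circuit for $y\mapsto J(x,y)$ on $\bits t$ can be built from $x$ in time polynomial in $|x|+t$; see~\cite[Chapter~6]{arora}.

\section{Complexity of Optimal Membership}
\label{sec:membership}

\begin{theorem}[Ai~\cite{ai}]
\label{thm:membership}
Both \SomePAV and \AllPAV are $\DeltaTwo$-complete.
\end{theorem}

\begin{proposition}
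\label{prop:upper}
The two membership problems and \UniquePAV lie in $\DeltaTwo$.
\end{proposition}
\begin{proof}
Whether some committee satisfies $S(W)\ge T$ is an NP question, so binary search finds $S^*$ with polynomially many NP queries. One more query settles each problem. We ask, respectively, whether $S^*$ is attained by a committee with $c$, by a committee without $c$, or by two different committees. In the last two cases we reverse the answer.
\end{proof}

The lower bounds for the decision problems start from the following problem, which Krentel~\cite[Theorem~3.4]{krentel} proved $\DeltaTwo$-complete.

\begin{definition}
\OddMax is the set of Boolean formulas $F(y_1,\ldots,y_t)$ that are satisfiable and whose satisfying assignment with the largest $\val(y)$ has $y_t=1$.
\end{definition}

\subsection{Reduction from \texorpdfstring{\OddMax}{Odd-LexMax-SAT}}

We show that PAV can maximize any function given by a circuit, with all ties preserved. This statement will serve in Sections~\ref{sec:uniqueness} and~\ref{sec:counting} as well.

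\begin{theorem}
\label{thm:circuit}
From a circuit computing $J:\bits t\to\mathbb N$, one can build in polynomial time an election $\mathcal E_J$ and candidates $c_1,\ldots,c_t$ with the following property. There are committees $W_y$, one for each $y\in\bits t$, such that $c_i\in W_y$ if and only if $y_i=1$, and
\[
  \Opt(\mathcal E_J)=\{W_y: y\text{ maximizes }J\}.
\]
In particular, $\mathcal E_J$ has as many optimal committees as $J$ has maximizers.
\end{theorem}

We first pass from the circuit to a graph with vertex weights. For a vertex set $I$, write $w(I)=\sum_{v\in I}w(v)$.

\begin{lemma}
\label{lem:graph}
Suppose the circuit has $s$ gates, counting inputs, and $\ell$ outputs. In polynomial time one can build a graph $G=(V,E)$, integer weights $0\le w(v)<2^\ell$, and vertices $c_1,\ldots,c_t$ such that:
\begin{enumerate}
  \item no independent set has more than $s$ vertices;
  \item those with $s$ vertices form a family $(I_y)_{y\in\bits t}$ in which $w(I_y)=J(y)$, and $c_i\in I_y$ if and only if $y_i=1$.
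\end{enumerate}
\end{lemma}
\begin{proof}
A \emph{row} of a gate $g$ is a line of its truth table, that is, an assignment of bits to $g$ and to the gates feeding $g$ that obeys the operation of $g$. An input gate has two rows, one for each value. Take a vertex $(g,\rho)$ for each gate $g$ and each of its at most four rows $\rho$. Join two vertices if their rows give different values to some gate.

Different rows of one gate are adjacent, so an independent set has at most $s$ vertices. It has exactly $s$ when it consists of one row per gate and these rows agree. Such rows are the restrictions of one assignment to all gates that obeys every operation, and these assignments are precisely the evaluations of the circuit on the inputs $y$. Let $I_y$ be the set arising from $y$, and let $c_i$ be the row that sets the $i$th input to $1$. Finally, put $w(g,\rho)=\rho(g)\sum_{i:\,o_i=g}2^i$, so that $w(I_y)=\sum_i2^io_i(y)=J(y)$.
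\end{proof}

The next lemma expresses a large weight by a few unit fractions.

\begin{lemma}
\label{lem:fractions}
For an even integer $d\ge2$, let
\[
  \varepsilon=\int_0^1(\xi-\xi^2)^{d/2}\,\mathrm d\xi>0.
\]
Given an integer $0\le w<2^d$, one can compute in time polynomial in $d$ integers $a_1,\ldots,a_{d+1}\in\{0,\ldots,d\}$ with
\begin{equation}
\label{eq:fractions}
  \sum_{q=1}^{d+1}\frac{a_q}{q}=d+\varepsilon w.
\end{equation}
\end{lemma}
\begin{proof}
Since $0<\xi-\xi^2\le1/4$ on $(0,1)$, we have $0<\varepsilon\le2^{-d}$, and hence $0\le\varepsilon w<1$. Expand the integrand as $\sum_{q=1}^{d+1}\gamma_q\xi^{q-1}$. Each $\gamma_q$ is zero or a signed binomial coefficient of at most $d$ bits, and $\varepsilon=\sum_q\gamma_q/q$.

For $2\le q\le d+1$, let $a_q\in\{0,\ldots,q-1\}$ be the remainder of $w\gamma_q$ on division by $q$. The sum $R=\sum_{q=2}^{d+1}a_q/q$ differs from $\varepsilon w=\sum_qw\gamma_q/q$ by an integer, and $0\le R<d$. So $a_1=d+\varepsilon w-R$ is an integer strictly between $0$ and $d+1$, and \eqref{eq:fractions} holds. All numbers involved have polynomially many bits.
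\end{proof}

\begin{example}
For $d=4$, the integrand is $\xi^2-2\xi^3+\xi^4$, so $\varepsilon=\frac13-\frac24+\frac15=\frac1{30}$. For $w=11$, the numerators $11,-22,11$ leave remainders $2,2,1$ modulo $3,4,5$. This gives $3+\frac23+\frac24+\frac15=4+\frac{11}{30}$.
\end{example}

We now define $\mathcal E_J$. Take $G$ and $w$ from Lemma~\ref{lem:graph}, and set $d=2\ell$. For $v\in V$, let $a_q(v)$ be the integers that Lemma~\ref{lem:fractions} provides for $w(v)$. Enlarge $G$ by a set $Z=\{z_1,\ldots,z_d\}$ of isolated vertices, and put
\[
  C=V\cup Z,\qquad m=|C|,\qquad k=s+d,\qquad W_y=I_y\cup Z.
\]
By Lemma~\ref{lem:graph}, the sets $W_y$ are exactly the committees that are independent in the enlarged graph. There are two kinds of voters.
\begin{enumerate}
  \item \emph{Weight voters.} For each $v\in V$ and $q\in[d+1]$, there are $a_q(v)$ voters with ballot $\{v,z_1,\ldots,z_{q-1}\}$. Let $N$ be the number of weight voters, and set $M=2Nk+1$.
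  \item \emph{Graph voters.} For each edge $\{u,v\}$, there are $M$ voters with ballot $\{u,v\}$. For each $c\in C$, there are $M(m-\deg c)$ voters with ballot $\{c\}$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:circuit}]
There are $N\le md(d+1)$ weight voters and at most $Mm^2$ graph voters, so the election can be written down in polynomial time.

Let $W$ be a committee containing $e(W)$ edges. Every candidate is approved by exactly $Mm$ graph voters. Each such voter contributes one point per approved member of $W$, except that two members yield $3/2$ rather than $2$. The graph voters therefore contribute
\[
  Mmk-\frac M2\,e(W).
\]
The weight voters contribute between $0$ and $NH_k\le Nk<M/2$. So independent committees score at least $Mmk$, and all others score less. Hence, every optimal committee is one of the $W_y$.

Since $Z\subseteq W_y$, a weight voter with ballot $\{v,z_1,\ldots,z_{q-1}\}$ gives $W_y$ a score of $H_{q-1}$, plus $1/q$ if $v\in I_y$. The terms $H_{q-1}$ and the graph voters add up to a number $\Gamma$ that does not depend on $y$. By \eqref{eq:fractions},
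\[
  \pav(W_y)=\Gamma+\sum_{v\in I_y}\sum_{q=1}^{d+1}\frac{a_q(v)}q
  =\Gamma+\sum_{v\in I_y}\bigl(d+\varepsilon w(v)\bigr)
  =\Gamma+sd+\varepsilon J(y).
\]
As $\varepsilon>0$, the committee $W_y$ is optimal exactly when $y$ maximizes $J$. The claim about the $c_i$ is part of Lemma~\ref{lem:graph}, and it shows that the $W_y$ are distinct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:membership}]
The upper bounds are in Proposition~\ref{prop:upper}. Given a formula $F(y_1,\ldots,y_t)$, define
\begin{equation}
\label{eq:K}
  K(y)=\begin{cases}
    2^t+\val(y)&\text{if $y$ satisfies $F$},\\
    2^t-\val(y)&\text{otherwise}.
  \end{cases}
\end{equation}
This function has a single maximizer $y^*$. It is the largest satisfying assignment if there is one, and $0^t$ otherwise. Thus, $F\in\OddMax$ if and only if $y^*_t=1$. By Theorem~\ref{thm:circuit}, the only optimal committee of $\mathcal E_K$ is $W_{y^*}$, and it contains $c_t$ if and only if $y_t^*=1$. So $F\mapsto(\mathcal E_K,c_t)$ is a reduction to both problems.
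\end{proof}

\section{Complexity of Uniqueness}
\label{sec:uniqueness}

\begin{theorem}[Ai~\cite{ai}]
\label{thm:uniqueness}
\UniquePAV is $\DeltaTwo$-complete, and it stays hard on elections with no more than two optimal committees.
\end{theorem}

We attach one more input bit, which affects the objective only when $y_t=1$.

\begin{proof}
The upper bound is in Proposition~\ref{prop:upper}. Given $F$, take $K$ from \eqref{eq:K} with its maximizer $y^*$, and let
\[
  J(y,b)=2K(y)+b\,y_t\qquad(y\in\bits t,\ b\in\{0,1\}).
\]
Because $K$ is integer-valued, every maximizer of $J$ has $y=y^*$. If $y_t^*=1$, then $b$ must be $1$. If $y_t^*=0$, then both values of $b$ are optimal. By Theorem~\ref{thm:circuit}, the election $\mathcal E_J$ has one optimal committee when $F\in\OddMax$ and two otherwise.
\end{proof}

\section{Complexity of Counting Optimal Committees}
\label{sec:counting}

\begin{theorem}[Ai~\cite{ai}]
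\label{thm:counting}
Under metric reductions, $\CountPAV$ is complete for $\SharpOptP$. For each $f\in\SharpOptP$, a polynomial-time map $x\mapsto\mathcal E_x$ achieves
\[
  \CountPAV(\mathcal E_x)=f(x)+1.
\]
If $f$ has a witness representation in which every input has a feasible witness, then $f$ also reduces to $\CountPAV$ parsimoniously.
\end{theorem}

By Theorem~\ref{thm:circuit}, it is enough to find an objective with the right number of maximizers.

\begin{proof}
Take the characteristic vectors of committees, padded with zeros, as the feasible witnesses, and take $S$ as the objective. This shows $\CountPAV\in\SharpOptP$.

Now let $f$ be represented by $p$, $A$, and $\mu$ as in Definition~\ref{def:sharpopt}. Fix $x$ and write $p=p(|x|)$. For $y\in\bits p$, let $\nu(y)=\mu(x,y)+1$ if $A(x,y)$ holds, and $\nu(y)=0$ otherwise. Then $f(x)$ is the number of $y$ at which $\nu$ is both maximal and positive. If a feasible witness always exists, then $\nu$ has exactly $f(x)$ maximizers, and $x\mapsto\mathcal E_\nu$ is a parsimonious reduction.

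In general, consider $r,y\in\bits p$ and $b\in\{0,1\}$. Say that $(b,y)$ \emph{matches} $r$ if either $(b,y)=(0,0^p)$, or $b=1$ and $\nu(y)=\nu(r)>0$. Define
\[
  J(r,b,y)=2\bigl(2^p\nu(r)+\val(r)\bigr)+
  \begin{cases}
    1&\text{if $(b,y)$ matches $r$},\\
    0&\text{otherwise}.
  \end{cases}
\]
Since $\val(r)<2^p$, the integer $2^p\nu(r)+\val(r)$ has a single maximizer $r^*$, and $r^*$ maximizes $\nu$. Some pair always matches $r^*$, so the maximizers of $J$ are the triples $(r^*,b,y)$ in which $(b,y)$ matches $r^*$. One of them has $b=0$, and exactly $f(x)$ have $b=1$. By Theorem~\ref{thm:circuit}, the election $\mathcal E_x=\mathcal E_J$ has $f(x)+1$ optimal committees. The map $h(x,j)=\max\{j-1,0\}$ completes the metric reduction.
\end{proof}

The two further consequences drawn in~\cite{ai} follow by the same arguments as there.

\begin{corollary}
The function $\CountPAV$ is polynomial-time Turing equivalent to $\SharpSAT$, and it lies in both $\FP^{\SharpP}$ and $\SharpP^{\NP}$.
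\end{corollary}
\begin{proof}
A constant objective places $\SharpSAT$ in $\SharpOptP$, so Theorem~\ref{thm:counting} gives one reduction. Conversely, a $\SharpSAT$ oracle can evaluate any $\SharpP$ function. It can therefore run the binary search for $S^*$ and then count the committees with $S(W)=S^*$. For $\SharpP^{\NP}$, guess a committee and accept if the NP oracle reports that none scores higher.
\end{proof}

\begin{corollary}
Unless $\NP=\coNP$, the function $\CountPAV$ is not in $\SharpP$.
\end{corollary}
\begin{proof}
If it were, two distinct accepting paths would certify that an election has more than one optimal committee. Every election has at least one, so \UniquePAV would be in $\coNP$. This problem is NP-hard by Theorem~\ref{thm:uniqueness}, which would give $\NP=\coNP$.
\end{proof}

\section{Conclusion}

All four classifications follow from a weighted version of the reduction from independent set. Ballots with at most two approvals make the winning committees independent, and longer ballots add the weights through Lemma~\ref{lem:fractions}.

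The longer ballots are unlikely to be avoidable for the decision problems. If every ballot has at most a constant number $b$ of approvals, then $b!\cdot\pav(W)$ is a polynomially bounded integer. The algorithm of Proposition~\ref{prop:upper} then needs only logarithmically many queries, so $\DeltaTwo$-hardness would imply $\Pclass^{\NP}=\Pclass^{\NP[\log]}$. It would be interesting to know which other sequences of marginal utilities admit an analogue of Lemma~\ref{lem:fractions}.

\appendix
\section{Complexity Background}
\label{app:complexity}

The class $\DeltaTwo=\Pclass^{\NP}$ consists of the languages decided in polynomial time with adaptive access to an NP oracle. Allowing only logarithmically many queries gives $\Pclass^{\NP[\log]}$. Hardness of a language always refers to polynomial-time many-one reductions.

A $\SharpP$ function counts the accepting paths of a nondeterministic polynomial-time machine, and $\SharpP^{\NP}$ is the variant in which the machine has an NP oracle. The class $\FP^{\SharpP}$ consists of the functions computable in polynomial time with a $\SharpP$ oracle. The class $\SharpOptP$ is due to Hermann and Pichler~\cite{hermann}. We use it in the same witness form as~\cite{ai}.

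\begin{definition}
\label{def:sharpopt}
A \emph{witness representation} consists of a polynomial $p$, a polynomial-time predicate $A(x,y)$, and a polynomial-time function $\mu(x,y)$ with values in $\mathbb N=\{0,1,\ldots\}$, written in binary. A string $y\in\bits{p(|x|)}$ is a \emph{feasible witness} for $x$ if $A(x,y)$ holds. The represented function $f$ maps $x$ to the number of feasible witnesses that maximize $\mu(x,\cdot)$ among all feasible witnesses, which is zero if there are none. The class $\SharpOptP$ consists of all functions that have such a representation.
\end{definition}

A \emph{metric reduction}~\cite{krentel} from $f$ to $g$ is a pair of polynomial-time functions $\tau$ and $h$ with $f(x)=h(x,g(\tau(x)))$ for all $x$. It is \emph{parsimonious} if $f(x)=g(\tau(x))$. Two functions are \emph{polynomial-time Turing equivalent} if each can be computed in polynomial time with an oracle for the other.

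\end{document}
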